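\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Carath\'eodory numbers for the truncated moment problem on a smooth real curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Carath\'eodory number of a truncated moment problem is the smallest number of atoms that suffices to represent every moment functional. For moments of degree $2d$ on a smooth compact real curve of degree $e$, di Dio and Kummer proved that it is $de$ or $de+1$ when $d$ is large. Baldi, Blekherman and Sinn decided between the two values in genus one. We decide between them in every genus $g$: the value is $de+1$ if the real locus has $g+1$ components, and $de$ otherwise. The proof starts by subtracting the largest possible mass at a point, the operation used by Sun and Zalar for a matrix moment problem on the line. The remainder has a unique representing measure, and this determines the mod $2$ degree of an Abel--Jacobi map defined on a manifold of representing measures.
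\end{abstract}

\maketitle

\section{Introduction}

Gaussian quadrature replaces a measure on the line by a finitely atomic measure with the same moments up to a given degree. In homogeneous form it reads as follows.

\begin{theorem}\label{thm:Gauss}
Let $d\in\NN$ and let $\mu$ be a finite positive measure on the unit circle. There is a positive measure with at most $d+1$ atoms which gives the same integral as $\mu$ to every binary form of degree $2d$. For some $\mu$, fewer atoms do not suffice.
\end{theorem}

We refer to \cite{KN77} for the classical theory. This paper is about the analogue of the number $d+1$ when the projective line is replaced by another curve.

By a \textbf{curve} we mean a smooth, geometrically irreducible projective curve $X$ over $\RR$ with $X(\RR)\neq\emptyset$. If $X$ has genus $g$, then by Harnack's inequality $X(\RR)$ is a disjoint union of at most $g+1$ circles. The curve is \textbf{maximal} if there are exactly $g+1$ of them.

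Let $X\subseteq\PP^n$. We regard a form $F$ of degree $2d$ as the function $F/(x_0^2+\dots+x_n^2)^d$ on $X(\RR)$. A \textbf{moment functional} on these forms is integration against a finite positive measure on $X(\RR)$. The \textbf{Carath\'eodory number} $C_{2d}(X)$ is the least $k$ such that every moment functional has a representing measure with at most $k$ atoms. Equivalently, it is the number of nodes needed in the worst case by a positive quadrature rule of degree $2d$ with nodes on $X(\RR)$.

Upper bounds for plane curves were given by Riener and Schweighofer \cite{RS18}. The closest earlier results are the following.

\begin{theorem}[\cite{dDK21}, \cite{BBS24}]\label{thm:known}
Let $X\subseteq\PP^n$ be a curve of degree $e$.
\begin{enumerate}
\item If $X(\RR)$ lies in an affine chart, then $de\le C_{2d}(X)\le de+1$ for all large $d$.
\item If $X$ is an elliptic normal curve, then $C_{2d}(X)=de$ when $X(\RR)$ is connected, and $C_{2d}(X)=de+1$ when it is not.
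\end{enumerate}
\end{theorem}

Part (1) is due to di Dio and Kummer and part (2) to Baldi, Blekherman and Sinn. For the moment problem on plane cubics see also \cite{KZ25,BZ26}. As far as we know, the choice between the two values has remained open in every genus $g\ge2$. Genus one does not single out an answer. There, three conditions coincide which differ in higher genus: that $X(\RR)$ is disconnected, that it disconnects $X(\CC)$, and that $X$ is maximal. We show that the last one is decisive.

Our starting point is the method of Sun and Zalar \cite{SZ25}. They solve the truncated matrix moment problem on a union of an interval and a point by removing the largest admissible mass from the isolated point. The remaining data are flat, and hence rigid. For scalar measures the operation goes back to the canonical representations of Markov and Kre\u\i n \cite{KN77}. On a curve it leads directly to the bound $de+1$.

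To save the last atom we use the rigidity of the remainder in a degree count. Suppose that a functional needs $de+1$ atoms, and fix a real point $Q$. Its representing measures with $de+1$ atoms, one of them at $Q$, form a compact manifold of dimension $g$. This manifold maps to the real Jacobian. The measure with the largest mass at $Q$ turns out to be the only point in its fibre, and it is a regular point. So the map is onto a torus. On the other hand, unless $X$ is maximal, the same extremal property forces the map to omit a point of order two.

\subsection{Main results and reader's guide}

The following theorem determines the Carath\'eodory number of every curve in large degree.

\begin{theorem}\label{thm:projective}
Let $X\subseteq\PP^n$ be a curve of genus $g$ and degree $e$, and let $d\in\NN$.
\begin{enumerate}
\item If $X$ is not maximal, then $C_{2d}(X)\le de$ whenever $de\ge g$, and
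$$C_{2d}(X)=de\quad\text{for all large }d.$$
\item If $X$ is maximal, then
$$C_{2d}(X)=de+1$$
whenever $de\ge2g$ and the forms of degree $2d$ cut out a complete linear system on $X$. This is the case for all large $d$, and for all $d\ge e-2$ if $X$ is a plane curve.
\end{enumerate}
\end{theorem}

For example, a smooth plane quartic with four ovals has $C_{2d}=4d+1$ for all $d\ge2$. With one, two or three ovals it has $C_{2d}\le4d$ for all $d$, with equality for large $d$.

For compact affine curves we can also treat odd degrees, and measures supported on a part of the curve. An \textbf{arc} is a subset of $X(\RR)$ homeomorphic to $[0,1]$, and a \textbf{circle} is a connected component of $X(\RR)$.

\begin{theorem}\label{thm:affine}
Let $X\subseteq\PP^n$ be a curve of genus $g$ and degree $e$ with no real point on $\{x_0=0\}$, so that $X(\RR)$ is a compact subset of $\RR^n$. Let $K\subseteq X(\RR)$ be a nonempty disjoint union of $r$ circles and $m$ arcs. For all large $k$, the Carath\'eodory number of the moment problem on $K$ for polynomials of degree at most $k$ equals
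$$
\frac{ke}{2}+
\begin{cases}
m,&\text{if }m\ge1,\\
1,&\text{if }m=0\text{ and }r=g+1,\\
0,&\text{if }m=0\text{ and }r\le g.
\end{cases}
$$
\end{theorem}

Section \ref{sec:notation} fixes notation and sets up the moment problem for an arbitrary pole divisor. In Section \ref{sec:mass} we subtract the largest mass at a point and derive the general upper bound. Section \ref{sec:degree} contains the main step, Proposition \ref{prop:main}, which lowers this bound by one on at most $g$ circles. In Section \ref{sec:solution} we prove matching lower bounds and obtain the Carath\'eodory number for all pole divisors of large degree (Theorem \ref{thm:general}). Theorems \ref{thm:projective} and \ref{thm:affine} are deduced in Section \ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $X$ is a curve of genus $g$, and $K\subseteq X(\RR)$ is a nonempty disjoint union of $r$ circles and $m$ arcs. We write $\partial K$ for the set of the $2m$ endpoints of the arcs, and also for their sum as a divisor.

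\subsection{Real divisors and the real Jacobian}

Divisors are taken on the Riemann surface $X(\CC)$, and a bar denotes complex conjugation. A divisor is \textbf{real} if it is invariant under conjugation. A real divisor without real points has the form $W+\overline W$. An element of $\RR(X)$ is called nonnegative on a set if it is so away from its poles. We use the following standard facts; see \cite{GH81}.

\begin{enumerate}
\item[(C1)] Two linearly equivalent real divisors differ by the divisor of an element of $\RR(X)$. Their degrees on any given circle have the same parity.
\item[(C2)] The identity component $J$ of the group of real points of the Jacobian is a torus of dimension $g$. Each of its elements is the class $[E]$ of a real divisor $E$.
\item[(C3)] If $X$ is maximal, then $X(\CC)\setminus X(\RR)$ has two components. They are exchanged by conjugation, and each has boundary $X(\RR)$.
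\end{enumerate}

For real divisors $E,E'$ we write $E\approx E'$ if $E-E'$ is the divisor of an element of $\RR(X)$ which is nonnegative on $X(\RR)$. This equivalence relation respects sums. By (C1), linear equivalence of $E$ and $E'$ implies $2E\approx2E'$.

\begin{lemma}\label{lem:half}
Let $W$ be a divisor and $E$ a real divisor of the same degree. There is a divisor $B$ of degree $0$ such that
$$W+\overline W\approx2(E+B+\overline B).$$
Moreover, $[B+\overline B]\in J$.
\end{lemma}

\begin{proof}
The complex Jacobian is a divisible group, so $W-E=2B+\dv h$ for some divisor $B$ of degree $0$ and some $h\in\CC(X)$. Add the conjugate equation. The product of $h$ and its conjugate lies in $\RR(X)$ and equals $|h|^2$ on $X(\RR)$, which proves the first claim. The second holds because $[B]\mapsto[B+\overline B]$ is a continuous homomorphism on a connected group.
\end{proof}

\subsection{Moment functionals}

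A \textbf{pole divisor} is an effective real divisor $A$ without real points. Its degree is even, and we write $\deg A=2D$. Put
$$V_A=\{f\in\RR(X)\setminus\{0\}\colon \dv f+A\ge0\}\cup\{0\}.$$
This is a space of smooth functions on $X(\RR)$ which contains the constants. A nonzero $f\in V_A$ has at most $2D$ real zeros counted with multiplicity, since $\dv f+A$ is effective of degree $2D$. By the Riemann--Roch theorem,
\begin{equation}\label{eq:RR}
\dim V_A=2D+1-g\qquad\text{if }D\ge g.
\end{equation}

We denote by $\delta_P$ both the Dirac measure at $P$ and the evaluation functional on $V_A$. Let $\cM\subseteq V_A^*$ be the convex cone generated by the $\delta_P$ with $P\in K$. The \textbf{length} of $L\in\cM$ is the least number of atoms in a measure on $K$ representing $L$. The largest length is the Carath\'eodory number $C(A,K)$. We will use four elementary facts.

\begin{enumerate}
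\item[(M1)] The functionals of length at most $k$ form a closed set, because $K$ is compact and the total mass is $L(1)$. By Carath\'eodory's theorem $\cM$ is closed. It therefore contains every functional given by a finite positive measure on $K$.
\item[(M2)] Since no nonzero element of $V_A$ vanishes on $K$, the cone $\cM$ has nonempty interior. A functional $L\in\cM$ lies on the boundary if and only if $L(s)=0$ for some nonzero $s\in V_A$ that is nonnegative on $K$. Every measure representing $L$ is then supported on the zeros of $s$.
\item[(M3)] In a representation with the least number of atoms, the evaluations at the atoms are linearly independent. Otherwise a multiple of a linear relation would remove an atom.
\item[(M4)] If $A\approx A'$ are pole divisors, then $C(A,K)=C(A',K)$. Indeed, $V_A$ and $V_{A'}$ differ by multiplication by a function which is continuous and positive on $X(\RR)$.
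\end{enumerate}

\section{Subtracting the largest mass at a point}\label{sec:mass}

In this section $A$ is a pole divisor of degree $2D$. The next statement takes the place of the passage to flat data in \cite{SZ25}. It is a standard consequence of convexity.

\begin{proposition}\label{prop:mass}
Let $L$ be an interior point of $\cM$ and let $Q\in K$. Then
$$t^*=\max\{t\ge0\colon L-t\delta_Q\in\cM\}$$
exists and is positive. The remainder $L^*=L-t^*\delta_Q$ satisfies $L^*(s)=0$ for some $s\in V_A$ which is nonnegative on $K$ and has $s(Q)>0$.
\end{proposition}

\begin{proof}
The admissible values of $t$ form a closed set bounded by $L(1)$. This set contains positive numbers because $L$ is interior. By maximality, $L^*$ is a boundary point, and (M2) provides a nonzero $s$, nonnegative on $K$, with $L^*(s)=0$. Since $L$ is interior, $t^*s(Q)=L(s)>0$.
\end{proof}

\begin{corollary}\label{cor:upper}
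Every boundary point of $\cM$ has length at most $D+m$, and
$$C(A,K)\le D+\max(m,1).$$
\end{corollary}

\begin{proof}
Let $s\in V_A$ be nonzero and nonnegative on $K$. Suppose that it has $z$ distinct zeros in $K$, of which $b$ lie in $\partial K$. The other zeros have even multiplicity, so $2z-b\le2D$. Thus $z\le D+m$, and the first claim follows from (M2).

Let $L$ be interior. If $m=0$, apply Proposition \ref{prop:mass} at any point. Then $L^*$ has length at most $D$, and $L$ has length at most $D+1$. If $m\ge1$, apply it at a point $Q\in\partial K$. Since $s(Q)>0$, we have $b\le2m-1$ and hence $z\le D+m-1$. So $L$ has length at most $D+m$.
\end{proof}

\section{Few circles imply few atoms}\label{sec:degree}

The main result of this section improves Corollary \ref{cor:upper} by one atom.

\begin{proposition}\label{prop:main}
Let $K$ be a union of $r$ circles with $1\le r\le g$, and let $A$ be a pole divisor of degree $2D$ with $D\ge g$. Then $C(A,K)\le D$.
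\end{proposition}

We argue by contradiction. For the rest of the section, $K$ and $A$ are as in Proposition \ref{prop:main}, and $L\in\cM$ has length greater than $D$. By Corollary \ref{cor:upper}, $L$ is an interior point.

Fix $Q\in K$, and let $t^*$, $L^*$ and $s$ be as in Proposition \ref{prop:mass}. The length of $L^*$ is at least $D$, while $s$ has at most $D$ distinct zeros in $K$, each of even multiplicity. So $s$ has exactly $D$ such zeros $P_1^*,\dots,P_D^*$, all different from $Q$, and
\begin{equation}\label{eq:divs}
\dv s+A=2P^*,\qquad P^*=P_1^*+\dots+P_D^*.
\end{equation}
By (M2) and (M3), the evaluations $\delta_{P_i^*}$ are linearly independent and $L^*$ has exactly one representing measure. We obtain a distinguished representing measure for $L$,
$$\mu^*=t^*\delta_Q+\sum_{i=1}^Dw_i^*\delta_{P_i^*},\qquad w_i^*>0.$$

Let $\cN$ be the set of all measures
\begin{equation}\label{eq:mu}
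\mu=t\delta_Q+\sum_{i=1}^Dw_i\delta_{P_i}
\end{equation}
with $t,w_i>0$ and distinct points $P_i\in K\setminus\{Q\}$. It is a smooth manifold without boundary, of dimension $2D+1$, with local coordinates $t,w_i,P_i$. Let $\cF\subseteq\cN$ be the set of those $\mu$ which represent $L$. We need three lemmas about $\cF$.

\begin{lemma}\label{lem:manifold}
The set $\cF$ is a compact smooth manifold without boundary, of dimension $g$.
\end{lemma}

\begin{proof}
Consider the map $\cN\to V_A^*$ which sends a measure to its functional. Its differential at \eqref{eq:mu} sends $(\dot t,\dot w_i,\dot P_i)$ to
\begin{equation}\label{eq:tangent}
f\longmapsto\dot t\,f(Q)+\sum_{i=1}^D\big(\dot w_if(P_i)+w_i\dot P_if'(P_i)\big),
\end{equation}
where $f'(P_i)$ and $\dot P_i$ refer to a real local parameter $x_i$ at $P_i$. If all these functionals annihilate $f$, then $f$ vanishes at $Q$ and vanishes twice at each $P_i$. This makes $2D+1$ zeros, so $f=0$. Hence the map is a submersion. By \eqref{eq:RR}, its fibre $\cF$ is a manifold of dimension $g$.

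All measures in $\cF$ have total mass $L(1)$. So every sequence in $\cF$ has a subsequence along which the weights and the atoms converge, and the limit represents $L$. If a weight tended to $0$, or two of the $D+1$ atoms collided, then $L$ would have length at most $D$. Thus the limit lies in $\cF$.
\end{proof}

Let $\cF_0$ be the connected component of $\cF$ containing $\mu^*$. With $\mu$ as in \eqref{eq:mu}, define the smooth map
$$\alpha\colon\cF_0\to J,\qquad\alpha(\mu)=[P_1+\dots+P_D-P^*].$$
It takes values in the identity component $J$ because $\cF_0$ is connected and $\alpha(\mu^*)=0$.

Next we attach signs to the group $J[2]$ of elements of order at most two. Let $[E]\in J[2]$ with $E$ real, and write $2E=\dv f$ with $f\in\RR(X)$. All zeros and poles of $f$ have even order, so $f$ has a constant sign on each of the $r$ circles of $K$. Other choices of $E$ and $f$ multiply $f$ by a square and a real constant. We therefore get a homomorphism
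$$J[2]\longrightarrow\{\pm1\}^r/\{\pm(1,\dots,1)\}.$$
Let $\Theta$ be its kernel. Such ``positive'' two-torsion points also govern the case of genus one in \cite{BBS24}.

\begin{lemma}\label{lem:fibre}
We have $\alpha^{-1}(\Theta)=\{\mu^*\}$.
\end{lemma}

\begin{proof}
Let $\mu\in\cF_0$ be as in \eqref{eq:mu}, put $P=P_1+\dots+P_D$, and suppose that $\alpha(\mu)\in\Theta$. Then $2P-2P^*=\dv f$ for some $f\in\RR(X)$ which is nonnegative on $K$. By \eqref{eq:divs}, the function $\tilde s=sf$ satisfies $\dv\tilde s+A=2P$. So $\tilde s$ lies in $V_A$, is nonnegative on $K$, vanishes at every $P_i$, and is positive at $Q$. Integrating it against $\mu$ and against $\mu^*$ gives
$$t\,\tilde s(Q)=L(\tilde s)\ge t^*\tilde s(Q).$$
Since $t^*$ is the largest mass that can be removed at $Q$, it follows that $t=t^*$. Then $\mu-t^*\delta_Q$ represents $L^*$, which has only one representing measure. Hence $\mu=\mu^*$.
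\end{proof}

\begin{lemma}\label{lem:regular}
The differential of $\alpha$ at $\mu^*$ is invertible.
\end{lemma}

\begin{proof}
Both manifolds have dimension $g$, so it is enough to prove injectivity. Let $(\dot t,\dot w_i,\dot P_i)$ be a tangent vector to $\cF$ at $\mu^*$. This means that the functional \eqref{eq:tangent}, formed at $\mu^*$, is zero. Evaluating it at $s$ gives $\dot t=0$.

Suppose that the vector lies in the kernel of $d\alpha$. By the formula for the differential of the Abel--Jacobi map,
$$\sum_{i=1}^D\dot P_i\,\frac{\omega}{dx_i}(P_i^*)=0$$
for every holomorphic differential $\omega$. This is the condition for solving a Mittag-Leffler problem \cite[\S18]{For81}: there is $u\in\CC(X)$ with principal part $\dot P_i/x_i$ at each $P_i^*$ and with no other poles. Averaging $u$ with its conjugate, we may assume that $u\in\RR(X)$.

By \eqref{eq:divs} we have $su\in V_A$. Near $P_i^*$ write $s=c_ix_i^2+O(x_i^3)$, where $c_i>0$. Then $su$ vanishes at $P_i^*$ and has derivative $c_i\dot P_i$ there. Evaluating \eqref{eq:tangent} at $su$ yields
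$$\sum_{i=1}^Dw_i^*c_i\dot P_i^2=0.$$
So all $\dot P_i$ vanish. What is left of \eqref{eq:tangent} is $\sum_i\dot w_i\delta_{P_i^*}=0$, and linear independence gives $\dot w_i=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:manifold}, $\alpha$ is a smooth map between compact connected manifolds without boundary of the same dimension. By Lemmas \ref{lem:fibre} and \ref{lem:regular}, $0$ is a regular value with exactly one preimage. So the mod $2$ degree of $\alpha$ is $1$, and $\alpha$ is surjective \cite[\S4]{Mil65}.

The group $J[2]$ has $2^g$ elements, and the sign homomorphism takes at most $2^{r-1}$ values. Since $r\le g$, there is a nonzero element of $\Theta$. By Lemma \ref{lem:fibre} it is not in the image of $\alpha$. This is a contradiction.
\end{proof}

\begin{remark}
Degree arguments for Abel--Jacobi maps have been used before in real geometry, for instance by Gabard \cite{Gab06} to construct circle maps of low degree on bordered Riemann surfaces. Here the domain is a space of representing measures, and the degree is read off from the measure with the largest mass at $Q$.
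\end{remark}

\section{The Carath\'eodory number of a pole divisor}\label{sec:solution}

In this section we show that the upper bounds obtained so far are attained.

\begin{theorem}\label{thm:general}
Let $K\subseteq X(\RR)$ be a nonempty disjoint union of $r$ circles and $m$ arcs. There is a number $D_0$, depending only on $X$ and $K$, such that the following hold for every pole divisor $A$ of degree $2D$.
\begin{enumerate}
\item If $m\ge1$, then $C(A,K)\le D+m$, with equality for $D\ge D_0$.
\item If $m=0$ and $r\le g$, then $C(A,K)\le D$ for $D\ge g$, with equality for $D\ge D_0$.
\item If $m=0$ and $r=g+1$, then $C(A,K)=D+1$ for $D\ge2g$.
\end{enumerate}
\end{theorem}

The lower bounds in (1) and (2) come from boundary points of $\cM$, as in \cite{dDK21}. They rest on the following variant of Scheiderer's theorem on totally real divisors \cite{Sch00}. We include its short proof.

\begin{lemma}\label{lem:real}
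Let $I\subseteq X(\RR)$ be the interior of an arc. There is a number $N$ such that for every divisor $W$ of degree $n\ge N$ we have $W+\overline W\approx2P$, where $P$ is a sum of $n$ distinct points of $I$.
\end{lemma}

\begin{proof}
Fix $O\in I$. For an effective divisor $P$ supported on $I$, put $\beta(P)=[P-(\deg P)O]$. This class lies in $J$ because $I$ is connected. By Lemma \ref{lem:half} with $E=nO$, it suffices to show that for large $n$ every element of $J$ equals $\beta(P)$ for a sum $P$ of $n$ distinct points of $I$. This is clear if $g=0$, so let $g\ge1$.

Choose disjoint open intervals $I_1,I_2\subseteq I$. No nonzero holomorphic differential vanishes on $I_j$. Hence there are $g$ distinct points of $I_j$ at which a basis of holomorphic differentials has nonzero determinant. By the inverse function theorem, the values of $\beta$ on sums of $g$ distinct points of $I_j$ contain a nonempty open set $U_j\subseteq J$.

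As $J$ is a compact connected group, the $k$-fold sum $U_1+\dots+U_1$ equals $J$ for some $k$. Let $n\ge(k+1)g$. Then $\beta$ maps the effective divisors of degree $n-g$ on $I_1$ onto $J$. So it maps those consisting of distinct points onto a dense subset of $J$. The sum of a dense subset and $U_2$ is all of $J$.
\end{proof}

By Corollary \ref{cor:upper}, the lower bound in (3) cannot come from a boundary point. We construct an interior point of length $D+1$ for one pole divisor of degree $2g$, and then raise the degree by adding heavy atoms. We abbreviate $C(A,X(\RR))$ to $C(A)$.

The first step adapts a classical fact about multiply connected domains: a positive harmonic function with a single-valued conjugate has boundary mass on every boundary component.

\begin{lemma}\label{lem:base}
If $X$ is maximal, then there is a pole divisor $A_0$ of degree $2g$ with $C(A_0)\ge g+1$.
\end{lemma}

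\begin{proof}
Let $X_0,\dots,X_g$ be the circles, and let $\Omega$ be one of the two components in (C3). Let $G$ be the Green function of $\Omega$ with pole at a point $z_0\in\Omega$. Let $u_j$ be the harmonic function on $\Omega$ with boundary values $1$ on $X_j$ and $0$ on the other circles.

For $u\in\{G,u_0,\dots,u_g\}$, the differential $*du-\mathrm i\,du$ is meromorphic on $\Omega$. Along the boundary it equals $(\partial u/\partial\nu)\,ds$, where $\nu$ is the outer normal. So it extends by reflection to a real meromorphic differential on $X$. Denote these differentials by $\eta,\omega_0,\dots,\omega_g$. The $\omega_j$ are holomorphic, and $\eta$ has simple poles at $z_0,\overline{z_0}$ and no others. By Hopf's lemma,
$$\frac{\partial G}{\partial\nu}<0\ \text{ on }X(\RR),\qquad\frac{\partial u_j}{\partial\nu}<0\ \text{ on }X(\RR)\setminus X_j.$$
Hence the divisor of zeros of $\eta$ is a pole divisor $A_0$ of degree $2g$. The function $f_j=\omega_j/\eta$ lies in $V_{A_0}$ and is positive on $X(\RR)\setminus X_j$.

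The functional $L(f)=-\int_{\partial\Omega}f\eta$ on $V_{A_0}$ is given by a nonzero positive measure. By Stokes' theorem, $L(f_j)=-\int_{\partial\Omega}\omega_j=0$. A nonzero atomic measure without an atom on $X_j$ gives $f_j$ a positive integral. So every atomic measure representing $L$ has an atom on each of the $g+1$ circles.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $A'$ be a pole divisor of degree at least $2g$ and let $R\in X(\RR)$. There is a pole divisor $A\approx A'+2R$ with $C(A)\ge C(A')+1$.
\end{lemma}

\begin{proof}
By the Riemann--Roch theorem there are $u,v\in\RR(X)$ with poles of order exactly $2$ and exactly $1$ at $R$, respectively, and with all other poles bounded by $A'$. After changing the sign of $u$ and adding a large constant, we may assume that $u>0$ on $X(\RR)\setminus\{R\}$. Then $A=\dv u+A'+2R$ is a pole divisor, and $A\approx A'+2R$. The function $\rho=1/u$ has a double zero at $R$ and is positive on the rest of $X(\RR)$. We have $\rho V_{A'}\subseteq V_A$, and $h=\rho v\in V_A$ vanishes at $R$.

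Put $k=C(A')$, and choose a functional $L'=\sum_{i=1}^ka_i\delta_{Q_i}$ on $V_{A'}$ of length $k$. By (M1), a small displacement of the atoms does not change its length, so we may assume that all $Q_i\ne R$. For $N\in\NN$, define a functional on $V_A$ by
$$L_N=N\delta_R+\sum_{i=1}^k\frac{a_i}{\rho(Q_i)}\,\delta_{Q_i}.$$
Then $L_N(\rho f)=L'(f)$ for $f\in V_{A'}$, and $L_N(h)$ does not depend on $N$.

Suppose that $C(A)\le k$. Write $L_N=\sum_{i=1}^kw_{i,N}\delta_{P_{i,N}}$ with $w_{i,N}\ge0$. Then
$$L'=\sum_{i=1}^kw_{i,N}\,\rho(P_{i,N})\,\delta_{P_{i,N}}\quad\text{on }V_{A'}.$$
These weights add up to $L'(1)$. After passing to a subsequence, $P_{i,N}\to P_i$ and $w_{i,N}\rho(P_{i,N})\to b_i$ for every $i$. Since $L'$ has length $k$, the points $P_i$ are distinct and every $b_i$ is positive.

If $P_i\ne R$, then $w_{i,N}$ stays bounded. As $L_N(1)\to\infty$, exactly one of the $P_i$ equals $R$, say $P_1$. Since $L_N(h)$ is constant, $w_{1,N}h(P_{1,N})$ stays bounded. But $\rho=h/v$, and $1/v$ tends to $0$ at $R$. Therefore $w_{1,N}\rho(P_{1,N})\to0$, which contradicts $b_1>0$.
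\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The upper bounds are Corollary \ref{cor:upper} and Proposition \ref{prop:main}. Write $A=W+\overline W$, so that $\deg W=D$.

For the lower bounds in (1) and (2) we show that $C(A,K)\ge D+m$ when $D$ is large. Choose $q\in\RR(X)$ without real poles which is positive on $K\setminus\partial K$ and whose real zeros are simple and are exactly the points of $\partial K$. To obtain $q$, take a smooth function with these properties, approximate it in the $C^1$ norm by rational functions without real poles, and correct the values on $\partial K$ by interpolation. Then
$$\dv q=\partial K+W'+\overline{W'},\qquad\deg W'=-m.$$
Apply Lemma \ref{lem:real} to $W+W'$ and a fixed interval $I\subseteq K\setminus\partial K$. For large $D$ it gives a sum $P$ of $D-m$ distinct points of $I$ and a function $f\in\RR(X)$, nonnegative on $X(\RR)$, with $\dv f=2P-A-W'-\overline{W'}$. The product $s=fq$ is nonnegative on $K$, and
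$$\dv s+A=2P+\partial K.$$
So $s\in V_A$ has exactly $D+m$ distinct zeros, all in $K$. If $D-m\ge2g-1$, then the evaluations at these zeros are linearly independent by the Riemann--Roch theorem. Let $L$ be their sum. Since $L(s)=0$, every representing measure of $L$ is supported on the zeros of $s$. By independence, $L$ has length $D+m$.

It remains to prove the lower bound in (3). Here $X$ is maximal and $K=X(\RR)$. Choose a point $R_j$ on each circle $X_j$, $0\le j\le g$, and let $A_0=W_0+\overline{W_0}$ be as in Lemma \ref{lem:base}. Apply Lemma \ref{lem:half} to the divisor $W-W_0$, which has degree $D-g$. It gives a divisor $B$ of degree $0$ with
$$A-A_0\approx2\big((D-2g)R_0+E\big),\qquad E=R_1+\dots+R_g+B+\overline B.$$
Since $\deg E=g$, the divisor $E$ is linearly equivalent to an effective real divisor $E'$. We now use a parity argument familiar from \cite{Hui01}. By (C1), $E'$ has odd degree on each of $X_1,\dots,X_g$. As $\deg E'=g$, it consists of one point on each of these circles. Thus
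$$A\approx A_0+2T,$$
where $T=(D-2g)R_0+E'$ is a sum of $D-g$ real points, possibly with repetitions. Starting from $A_0$, apply Lemma \ref{lem:heavy} once for each of these points. The result is a pole divisor $A''\approx A$ with
$$C(A'')\ge(g+1)+(D-g)=D+1.$$
By (M4), $C(A)\ge D+1$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The thresholds in Proposition \ref{prop:main} and Theorem \ref{thm:general}(3) depend only on the genus. The number $D_0$ comes from the compactness argument in Lemma \ref{lem:real}, and we give no explicit value for it.
\item Compactness of $K$ and smoothness of $X$ are used throughout. For non-compact affine cubics the Carath\'eodory number also depends on the real points at infinity \cite{BBS24}. We do not treat non-compact or singular curves, nor matrix-valued measures.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:projective} and \ref{thm:affine}}\label{sec:proofs}

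Both theorems follow from Theorem \ref{thm:general} by a suitable choice of the pole divisor.

\subsection{Proof of Theorem \ref{thm:projective}}

Let $A$ be the divisor cut out on $X$ by $(x_0^2+\dots+x_n^2)^d$. It is a pole divisor with $D=de$. The functions $F/(x_0^2+\dots+x_n^2)^d$, with $F$ a form of degree $2d$, make up a subspace $V\subseteq V_A$. A moment functional on $V$ extends to $V_A$ by means of any representing measure, so $C_{2d}(X)\le C(A)$.

If the forms of degree $2d$ cut out a complete linear system, then $V=V_A$ and $C_{2d}(X)=C(A)$. This holds for large $d$ by Serre's vanishing theorem, and for all $d$ if $X$ is a plane curve. In the plane case, $d\ge e-2$ implies $de\ge(e-1)(e-2)=2g$. Now apply Theorem \ref{thm:general} with $K=X(\RR)$, using part (2) if $X$ is not maximal and part (3) if it is.
\qed

\subsection{Proof of Theorem \ref{thm:affine}}

Let $A$ be the divisor cut out on $X$ by $x_0^k$. It has no real points by assumption, so it is a pole divisor with $D=ke/2$. For large $k$, Serre's vanishing theorem shows that $V_A$ consists exactly of the restrictions to $X$ of the polynomials of degree at most $k$ in $x_1/x_0,\dots,x_n/x_0$. The Carath\'eodory number in question is therefore $C(A,K)$, and Theorem \ref{thm:general} gives its value in each of the three cases.
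\qed

\end{document}
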